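\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\gw}{\omega}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\nabla}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\heat}{(\del_t-\Delta)}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
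\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A generalized K\"ahler Calabi-Yau theorem with torsion]{A generalized K\"ahler Calabi-Yau theorem\\ on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the generalized K\"ahler Calabi-Yau equation on a class of compact non-K\"ahler manifolds of arbitrary dimension, built from torus-equivariant Calabi-Yau fibrations $X\to\CC^r$. Every K\"ahler class of $X$ determines a generalized K\"ahler metric whose two Bismut Ricci forms vanish, and generalized K\"ahler-Ricci flow converges to it from any initial metric in its generalized K\"ahler class. Conversely, up to coverings and flat factors, the construction yields every compact non-K\"ahler solution whose complex structures commute and differ on a line bundle. In complex dimension three this classifies the solutions with commuting complex structures, in terms of seven Kodaira fibres. In each dimension $n\geq3$ we obtain compact examples with Bismut holonomy $SU(n-1)$, the largest possible.
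\end{abstract}


\maketitle

\section{Introduction}

Yau's theorem \cite{Yau} attaches a Ricci-flat metric to each K\"ahler class of a compact manifold with trivial canonical bundle, and Cao's theorem \cite{Cao} finds this metric by K\"ahler-Ricci flow. In this paper we prove analogues of both results for generalized K\"ahler structures on manifolds which admit no K\"ahler metric.

A generalized K\"ahler (GK) structure \cite{GHR,Gu} consists of a Riemannian metric $g$ and two orthogonal complex structures $I,J$ for which $H=d^c_I\gw_I=-d^c_J\gw_J$ is closed. It has two Bismut connections $\N^I,\N^J$, with Ricci forms $\rho_I,\rho_J$. A pluriclosed metric with vanishing Bismut Ricci form is called Bismut-Hermitian-Einstein (BHE). Following \cite{Br}, we call a GK structure \emph{GKBHE} if
\begin{align*}
\rho_I=\rho_J=0.
\end{align*}
Solutions of Gualtieri's Calabi-Yau equation \cite{Gu} have this property. Apostolov and Streets \cite{AS} posed the existence problem for that equation in the nondegenerate case, and proposed to solve it by the generalized K\"ahler-Ricci flow (GKRF) of \cite{STGK}. They also found that every compact solution in their setting is hyper-K\"ahler. K\"ahler rigidity persists whenever the generalized complex structures are defined by global closed spinors \cite{AFSU}, and on K\"ahler Calabi-Yau backgrounds convergence of the flow is now known \cite{AFSU,SKahler}. Thus new geometries can appear only when the canonical bundles are not holomorphically trivial.

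Much less is known in that case. Compact non-K\"ahler BHE surfaces are quotients of the standard Hopf surface \cite{GI}, and pluriclosed flow converges on Bismut-flat backgrounds within the appropriate torsion class \cite{GJS}. For threefolds, the dimensional reduction of \cite{ABLS} has led to examples which are not Bismut flat, first by an explicit ansatz \cite{ALL} and then by gluing \cite{ALLR}; see also \cite{PR}. The work closest to ours is that of Brienza \cite{Br}. She reduces a class of GKBHE threefolds to an equation on a K\"ahler surface, and announces forthcoming examples on $S^1\times\#_5(S^2\times S^3)$, obtained by inserting Eguchi-Hanson metrics along lines suggested in \cite{ALLR}. Our aim is an existence theorem which holds in all dimensions and has no small parameter, together with its converse.

The input is the following. Write $\GG=(\CC^*)^r$ and $\TT=(S^1)^r$, where $r\geq1$.

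\begin{defn}\label{d:fibration}
An \emph{equivariant Calabi-Yau fibration of rank $r$} is a connected complex $m$-manifold $X$ with a holomorphic $\GG$-action, a proper surjective holomorphic map $\pi:X\to\CC^r$, and a holomorphic volume form $\Theta$, such that
\begin{align*}
\pi_\ga(\gl p)=\gl_\ga^{k_\ga}\pi_\ga(p),\qquad \gl^*\Theta=\gl_1^{a_1}\cdots\gl_r^{a_r}\,\Theta
\end{align*}
for positive integers $k_\ga,a_\ga$. A \emph{K\"ahler class} on $X$ is a $\TT$-invariant K\"ahler form admitting a moment map, taken modulo $\ii\del\delb$ of $\TT$-invariant functions.
\end{defn}

No condition is imposed on the K\"ahler form at infinity. Examples include equivariant crepant resolutions of quotients of $Y\times\CC^r$ by finite groups which preserve the holomorphic volume form and act diagonally on $\CC^r$, where $Y$ is any compact Calabi-Yau manifold. Given $X$, set
\begin{align*}
U=\{(p,w)\in X\times\CC^r\ |\ (\pi_\ga(p),w_\ga)\neq(0,0)\text{ for all }\ga\},\qquad M_X=U/\Gamma.
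\end{align*}
Here $\GG$ acts \emph{diagonally} by $\gl(p,w)=(\gl p,\gl_1^{a_1}w_1,\dots,\gl_r^{a_r}w_r)$, and $\Gamma=(e^{\ZZ})^r\subset\GG$. The map $(\pi,w)$ sends $M_X$ properly onto a product of Hopf surfaces, so $M_X$ is a compact complex manifold of dimension $n=m+r$. It is not K\"ahler, since the nonzero form $\ii\del\delb\log(|\pi_1|^{2a_1}+|w_1|^{2k_1})$ is semipositive and exact on $M_X$. Let $I$ be its complex structure, and let $J$ be obtained by conjugating $w$. We identify $X$ with $X\times\{\one\}\subset U$, where $\one=(1,\dots,1)$. In Definition \ref{d:admissible} we single out the \emph{admissible} GK metrics on $(M_X,I,J)$, which are the torus-invariant ones satisfying a normalization.

\begin{thm}\label{t:CY}
Let $X$ be an equivariant Calabi-Yau fibration and $\kappa$ a K\"ahler class on $X$. There exists an admissible GKBHE metric on $(M_X,I,J)$ whose restriction to $X$ lies in $\kappa$. It is unique up to the automorphisms $(p,w)\mapsto(\gl p,w)$, $\gl\in\GG$.
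\end{thm}

We construct this metric by the flow, for which no symmetry of the initial data is needed.

\begin{thm}\label{t:flow}
Let $g_0$ be any metric in the generalized K\"ahler class of an admissible metric on $M_X$. The solution to GKRF starting at $g_0$ exists on $[0,\infty)$ and converges exponentially in $C^\infty$ to the unique GKBHE metric in this class.
\end{thm}

When $I$ and $J$ commute, the tangent bundle splits as $T_+\oplus T_-$, with $J=\pm I$ on $T_\pm$. Our next result shows that if $T_-$ is a line bundle, the fibration and all of the symmetries above are forced by the equation.

\begin{thm}\label{t:class}
Let $(M,g,I,J)$ be a compact connected GKBHE manifold with $H\neq0$, $[I,J]=0$ and $\operatorname{rank}_{\CC}T_-=1$. After scaling $g$, its universal cover is the product of a flat K\"ahler $\CC^j$, $j\geq0$, with the manifold $U$ of a simply connected equivariant Calabi-Yau fibration of rank one, carrying a metric from Theorem \ref{t:CY}.
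\end{thm}

For threefolds the rank condition can always be arranged by changing the sign of $J$, and the possible fibrations can be listed.

\begin{cor}\label{c:threefolds}
Let $M$ be a compact connected GKBHE threefold with $H\neq0$ and $[I,J]=0$. Either $M$ is covered by the Bismut-flat $\CC\times(\CC^2\setminus\{0\})$, or its universal cover is diffeomorphic to
\begin{align*}
\RR\times\#_b(S^2\times S^3),\qquad b=1,2,3,5,7,8,9,
\end{align*}
and arises from an elliptic surface $X\to\CC$ whose only singular fibre has type $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$, $II^*$ respectively. All seven cases occur on $S^1\times\#_b(S^2\times S^3)$. For each $X$ the metrics of Theorem \ref{t:CY} are parametrized by the areas of the $b$ components of the singular fibre, which may be any positive numbers.
\end{cor}

By \cite{Br}, this also determines the Hermitian structures underlying all GKBHE threefolds of horizontal rank one. In higher dimensions, recall that a compact non-K\"ahler BHE manifold has a nonzero Bismut-parallel vector field \cite{GJS,ABLS}, so that its restricted Bismut holonomy lies in $SU(n-1)$. This bound is attained.

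\begin{thm}\label{t:holonomy}
For every $n\geq3$ there is a compact non-K\"ahler GKBHE manifold of complex dimension $n$ for which $\N^I$ and $\N^J$ both have restricted holonomy $SU(n-1)$.
\end{thm}

We know of no earlier compact non-K\"ahler BHE manifold in the literature with this holonomy for $n\geq4$. Fibrations of rank two also yield simply connected compact examples (Proposition \ref{p:simplyconnected}). We do not classify solutions for which both $T_\pm$ have rank at least two, nor those with $[I,J]\neq0$.

The equation to be solved is the twisted Monge-Amp\`ere equation \cite{HLRUZ,Ssplit}, which is neither convex nor concave; for its theory on surfaces see \cite{FJ}. There are two main difficulties. First, the potential is quasi-plurisubharmonic along $T_+$ and quasi-plurisuperharmonic along $T_-$, and positivity of the metric does not bound it even in $L^1$. We obtain this bound from the equation, using the Duistermaat-Heckman measure of $X$ and a Legendre transform along the orbits. Second, for the same reason the potential is a barrier only for the $T_+$ part of the inverse metric. We control the $T_-$ part using moment maps, which solve heat equations along the flow.

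The paper is organized as follows. In \S\ref{s:setup} we construct admissible metrics and prove uniqueness. In \S\ref{s:estimates} we derive the a priori estimates and prove Theorems \ref{t:CY} and \ref{t:flow}. Theorem \ref{t:class} is proved in \S\ref{s:class}, and the remaining results in \S\ref{s:examples}.

\section{Generalized K\"ahler structures with commuting complex structures}\label{s:setup}

This section fixes notation and sets up the equation on $M_X$. We then show that each K\"ahler class of $X$ gives one generalized K\"ahler class on $M_X$, up to automorphisms.

\subsection{Background}

Let $(g,I,J)$ be a GK structure with $[I,J]=0$. By \cite{GHR,AG} there are local $I$-holomorphic \emph{split coordinates} $(z^i,w^\ga)$ in which $T_+$ and $T_-$ are spanned by the $\del_i$ and the $\del_\ga$. We write $d=d_++d_-$ and $\gw_I=\gw=\gw_++\gw_-$ accordingly. Capital indices run over both sets of coordinates, and $\gw=\ii g_{A\bar B}\,d\zeta^A\wedge d\bar\zeta^B$ with $\zeta=(z,w)$. A block diagonal Hermitian metric is GK exactly when
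\begin{align}\label{e:GK}
\del_kg_{i\bar j}=\del_ig_{k\bar j},\qquad \del_\gamma g_{\ga\bar\gb}=\del_\ga g_{\gamma\bar\gb},\qquad \del_\ga\del_{\bar\gb}g_{i\bar j}+\del_i\del_{\bar j}g_{\ga\bar\gb}=0.
\end{align}
Equivalently, it is locally of the form
\begin{align*}
\gw=\square K:=\ii(\del_+\delb_+-\del_-\delb_-)K.
\end{align*}
The \emph{generalized K\"ahler class} of $g$ consists of the positive forms $\gw+\square u$ with $u\in C^\infty(M,\RR)$.

Set $\ell_+=\log\det g_{i\bar j}$, $\ell_-=\log\det g_{\ga\bar\gb}$ and $\Phi=\ell_+-\ell_-$. Differentiating $\gw^{n-1}$ shows that the Lee forms of $I$ and $J$ both equal
\begin{align}\label{e:Lee}
\theta=d_+\ell_-+d_-\ell_+.
\end{align}
Since the Bismut Ricci form is the sum of the Chern Ricci form and $dI\theta$, we recover the transgression formulas (cf. \cite{AS,AFSU})
\begin{align}\label{e:transgression}
\rho_I=-\tfrac12dJd\Phi,\qquad\rho_J=-\tfrac12dId\Phi,\qquad\rho_I^{1,1}=-\square\Phi.
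\end{align}

We write $\Delta=g^{A\bar B}\del_A\del_{\bar B}$ for the Chern Laplacian, $T_{AB\bar D}=\del_Ag_{B\bar D}-\del_Bg_{A\bar D}$ for the Chern torsion, and $|\xi|^2=g_{A\bar B}\xi^A\bar\xi^B$. For a complex function $P$ we set
\begin{align*}
\N P=g^{A\bar B}P_{\bar B}\,\del_A=\N_+P+\N_-P.
\end{align*}
If $P$ is real then $\grad P=2\re\N P$. The Bismut connection is given by $g(\N^I_A\del_B,\del_{\bar D})=\del_Bg_{A\bar D}$ and $g(\N^I_{\bar B}\del_A,\del_{\bar D})=\del_{\bar B}g_{A\bar D}-\del_{\bar D}g_{A\bar B}$. Hence for $\xi=\N P$,
\begin{align}\label{e:Bismut}
g(\N^I_{\bar B}\xi,\del_{\bar D})=P_{\bar B\bar D}-\xi^A\del_{\bar D}g_{A\bar B},\qquad g(\N^I_A\xi,\del_{\bar D})=P_{A\bar D}+\xi^BT_{BA\bar D}.
\end{align}

\subsection{Admissible metrics}

Fix an equivariant Calabi-Yau fibration and put $M=M_X$. Let $Z_\ga$ be the holomorphic generators of the action on $X$, and set
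\begin{align*}
W_\ga=a_\ga w_\ga\frac{\del}{\del w_\ga},\qquad V_\ga=Z_\ga+W_\ga,\qquad s_\ga=\frac1{k_\ga}\log|\pi_\ga|^2,\qquad\tau_\ga=\frac1{a_\ga}\log|w_\ga|^2.
\end{align*}
The $V_\ga$ generate the diagonal action, and $Z_\ga s_\gb=W_\ga\tau_\gb=\delta_{\ga\gb}$. For $v\in\RR^r$ write $e^{v/2}$ for the corresponding element of $\GG$. If $\varphi$ is a $\TT$-invariant function on $X$, then $\del_{v_\ga}[\varphi(e^{v/2}p)]=(Z_\ga\varphi)(e^{v/2}p)$. We call a tensor on $U$ \emph{invariant} if it is preserved by the diagonal action and by the action of $\TT\times\TT$ on the two factors of $X\times\CC^r$.

\begin{defn}\label{d:admissible}
A GK metric $g$ on $(M,I,J)$ is \emph{admissible} if it is invariant, $g(V_\ga,\bar V_\gb)=\delta_{\ga\gb}$, and $V_\ga=\N R_\ga$ for smooth real functions $R_\ga$ on $U$.
\end{defn}

For $X=\CC$ with its standard action, the Hopf metric $(|dz|^2+|dw|^2)/(|z|^2+|w|^2)$ is admissible, with $R=\log(|z|^2+|w|^2)$. If $g$ is admissible and $u$ is invariant with $\gw+\square u>0$, then $\gw+\square u$ is admissible, with functions $R_\ga+Z_\ga u=R_\ga-W_\ga u$. In statements involving a single index $\ga$ we often omit it.

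\begin{lemma}\label{l:basic}
Let $g$ be admissible. Then:
\begin{enumerate}
\item $R_\ga-\max(s_\ga,\tau_\ga)$ is bounded. The metric on $T_-$ is comparable to $\sum_\ga e^{-a_\ga R_\ga}|dw_\ga|^2$, and $|W|^2$ is comparable to $\min(1,e^{a(\tau-s)})$.
\item The matrices $g(Z_\ga,\bar Z_\gb)=Z_\ga R_\gb$ and $h_{\ga\gb}:=g(W_\ga,\bar W_\gb)=W_\ga R_\gb$ are real, and their sum is the identity.
\item $R_{i\bar j}=-Wg_{i\bar j}$ and $R_{\gb\bar\gamma}=-Zg_{\gb\bar\gamma}$.
\item $R_\ga-s_\ga$ is constant on $D_\ga=\{w_\ga=0\}$.
\item $\N^IV_\ga=0$, and $\grad R_\ga$ is parallel for the Levi-Civita connection.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential of $R_\gb$ is invariant, so the compact group $\TT\times\TT$ preserves $R_\gb$. This gives (2). Since $V_\ga R_\gb=\delta_{\ga\gb}$, the function in (1) is continuous and descends to $M$, and (1) follows by compactness.

By (\ref{e:GK}) we have $R_{i\bar j}=\del_i(Z^kg_{k\bar j})=(\mathcal L_Zg)_{i\bar j}$. As $\mathcal L_Vg=0$, this equals $-Wg_{i\bar j}$. The other half of (3) is the same. On $D_\ga$ we have $W_\ga=0$, so there $d_-R_\ga=0$ and $\del_+\delb_+R_\ga=0$. Thus $R_\ga-s_\ga$ is pluriharmonic on the compact connected manifold $D_\ga/\Gamma$, proving (4).

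For $P=R$ the first expression in (\ref{e:Bismut}) vanishes because $V$ is holomorphic, and the second is $(\mathcal L_Vg)_{A\bar D}=0$. Finally, a gradient Killing field is parallel.
\end{proof}

Let $\mu=(\ii)^{m^2}\Theta\wedge\bar\Theta$. For any GK metric on $(M,I,J)$ we define the \emph{Ricci potential} by
\begin{align}\label{e:Phi}
\gw_+^m=e^{\Phi}\det(g_{\ga\bar\gb})\,\mu.
\end{align}
The forms $\Theta$ and $dw_1\wedge\dots\wedge dw_r$ have the same weight under the diagonal action, so $\Phi$ descends to $M$, although neither form does. We use coordinates $z$ in which $\Theta$ is a fixed multiple of $dz^1\wedge\dots\wedge dz^m$, chosen so that $\Phi=\ell_+-\ell_-$. In these coordinates $Z_\ga$ and $W_\ga$ both have divergence $a_\ga$. Since $\square\Phi=0$ implies $\Delta\Phi=0$, formula (\ref{e:transgression}) shows that $g$ is GKBHE if and only if $\Phi$ is constant.

\subsection{Construction of admissible metrics}

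We combine a metric on the Hopf surfaces with a symplectic cut \cite{Lerman} of $X$.

\begin{prop}\label{p:background}
Every K\"ahler class on $X$ contains the restriction of an admissible metric.
\end{prop}

\begin{proof}
Fix $b>0$, to be chosen large. For each $\ga$ define a smooth function $R^H$ on $U$ by
\begin{align*}
e^{k(s-b-R^H)}+e^{a(\tau-R^H)}=1.
\end{align*}
Regarding $R^H_\ga$ as a function of $s_\ga$ and $\tau_\ga$, set
\begin{align*}
\gw^H_+=\sum_\ga\frac{\del R^H_\ga}{\del s_\ga}\ii\del s_\ga\wedge\delb s_\ga,\qquad\gw^H_-=\sum_\ga\frac{\del R^H_\ga}{\del\tau_\ga}\ii\del\tau_\ga\wedge\delb\tau_\ga.
\end{align*}
With $q=e^{a(\tau-R^H)}$ we have $\del_\tau R^H=aq/(k(1-q)+aq)=1-\del_sR^H$. So the summands are smooth positive multiples of $\ii d\pi_\ga\wedge d\bar\pi_\ga$ and $\ii dw_\ga\wedge d\bar w_\ga$. Writing $R^H-\tau=F'(s-\tau)$, we find $\gw^H=\square\sum_\ga(F_\ga(s_\ga-\tau_\ga)-\frac12\tau_\ga^2)$ on a dense open set. Hence $\gw^H$ satisfies (\ref{e:GK}) everywhere. Since $R^H\leq\max(s-b,\tau)+\log2$, there is $c>0$ independent of $b$ such that
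\begin{align}\label{e:Hopf}
|W|^2_{\gw^H}\geq c\min(1,e^{ab}e^{a(\tau-s)}).
\end{align}

Let $\gw_X$ represent the given class, with moment map $\nu$, so that $\N\nu_\ga=Z_\ga$. Define $\Psi_0(p,v)$ by $\Psi_0(p,0)=0$ and $\del_{v_\ga}\Psi_0=\nu_\ga(e^{v/2}p)$. It is convex in $v$, and $(e^{v/2})^*\gw_X=\gw_X+\ii\del\delb\Psi_0(\cdot,v)$. Put $\eps=c/2r$. Let $\chi_\ga\geq0$ be a radial potential for $\eps a_\ga^{-2}(1+|w_\ga|^2)^{-1}\ii dw_\ga\wedge d\bar w_\ga$; it grows like $\eps\tau_\ga^2/2$. Set $\chi=\sum_\ga(|\pi_\ga|^2+\chi_\ga)$. The K\"ahler form $\Omega=\gw_X+\ii\del\delb\chi$ on $U$ satisfies $|W_\ga|^2_\Omega\leq\eps$. Choose $A$ larger than all $\nu_\ga$ on the compact set $\{|\pi|\leq1\}$, and define
\begin{align*}
\Psi(p,w,v)=\Psi_0(p,v)+\chi\big(e^{v/2}(p,w)\big)-A\sum_\ga v_\ga.
\end{align*}

For $(p,w)\in U$ the Hessian of $\Psi$ in $v$ is positive definite. Moreover $\Psi\to\infty$ as $|v|\to\infty$. To see this, bound $\Psi_0$ below by its tangent plane at some $v_0$ with $|\pi(e^{v_0/2}p)|\leq1$. The linear terms then have negative coefficients, while the $\ga$-th summand of $\chi$ is nonnegative and grows superlinearly as $v_\ga\to+\infty$. Thus the minimum point $v(p,w)$ and $\psi=\min_v\Psi$ are smooth.

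Let $\eta=\gw_X+\ii\del\delb\psi$, and let $\Omega_v=(e^{v/2})^*\Omega$, viewed as a Hermitian form. We have $\Psi_{v_\ga\bar B}=\Omega_v(V_\ga,\del_{\bar B})$ and $\Psi_{v_\ga v_\gb}=\Omega_v(V_\ga,\bar V_\gb)$. Implicit differentiation therefore gives
\begin{align*}
|\xi|^2_\eta=\min_{\zeta\in\CC^r}\Big|\xi-\sum_\ga\zeta_\ga V_\ga\Big|^2_{\Omega_v},\qquad v=v(p,w).
\end{align*}
So $\eta$ is closed, invariant and semipositive, with kernel spanned by the $V_\ga$. Also $|W|^2_\eta\leq\eps$, and $|W|^2_\eta\leq Ce^{a(\tau-s)}$ by compactness of $M$. By (\ref{e:Hopf}) and the Cauchy-Schwarz inequality, $\eta|_{T_-}\leq\frac12\gw^H_-$ for large $b$. Now set
\begin{align*}
\gw_+=\gw^H_++\eta|_{T_+},\qquad\gw_-=\gw^H_--\eta|_{T_-}.
\end{align*}
This differs from $\gw^H$ by $\square$ of a local potential of $\eta$, so it satisfies (\ref{e:GK}). Clearly $\gw_->0$. A nonzero null vector $\sum\zeta_\ga V_\ga$ of $\eta$ lying in $T_+$ has $w_\ga=0$, hence $\pi_\ga\neq0$, whenever $\zeta_\ga\neq0$. It is then not annihilated by $d\pi_\ga$. Thus $\gw_+>0$.

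The function $W_\ga\psi$ is invariant, because the diagonal action changes $\psi$ by functions of $p$ alone. It satisfies $\del_{\bar B}(W_\ga\psi)=\eta(W_\ga,\del_{\bar B})=-\eta(Z_\ga,\del_{\bar B})$, where $\eta$ is again viewed as a Hermitian form. Hence $\gw$ is admissible, with $R_\ga=R^H_\ga-W_\ga\psi$. Its restriction to $X$ lies in the class of $\gw_X$, since $\gw^H_+|_X$ is pulled back from an invariant K\"ahler form on $\CC^r$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{p:unique}
Each generalized K\"ahler class on $M$ contains at most one GKBHE metric. If two admissible metrics restrict to the same K\"ahler class on $X$, then they lie in the same generalized K\"ahler class after pulling back one of them by some map $(p,w)\mapsto(\gl p,w)$.
\end{prop}

\begin{proof}
Suppose $\gw$ and $\gw+\square u$ have constant Ricci potentials. The linearization of $\Phi$ is $\Delta$. Integrating along the segment between the two metrics shows that $Lu$ is constant, where $L$ is the average of the Chern Laplacians. By the maximum principle $u$ is constant.

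Now let $g,g'$ be admissible, with $\gw'_+-\gw_+=\ii\del\delb\psi$ on $X$. Adding constants to $R'_\ga$, we may assume $R'_\ga-R_\ga=Z_\ga\psi$ on $X$. By Lemma \ref{l:basic}(4), $R'_\ga-R_\ga$ is a constant $c_\ga$ on $D_\ga$. Pull back $g'$ and $R'$ by $(p,w)\mapsto(e^{v/2}p,w)$. This adds to $\psi$ the function $\Psi_0(\cdot,v)$ formed from $\gw'_+$ and $R'$, so it preserves our normalization, and it replaces $c_\ga$ by $c_\ga+v_\ga$. We may thus assume $c_\ga=0$.

Extend $\psi$ to an invariant function $u$ on $X\times(\CC^*)^r$. Then $d_-u=-\sum_\ga(R'_\ga-R_\ga)\,d\tau_\ga$. The smooth function $R'_\ga-R_\ga$ vanishes on $D_\ga$ and is invariant under rotation of $w_\ga$, so it is a smooth multiple of $|w_\ga|^2$. Hence $d_-u$ extends smoothly to $U$, and by integration in $w$ so does $u$. The forms $\gw'$ and $\gw+\square u$ agree on $T_+$ by invariance, and on $T_-$ by Lemma \ref{l:basic}(2).
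\end{proof}

\section{Global existence and convergence}\label{s:estimates}

In this section we prove Theorems \ref{t:CY} and \ref{t:flow}. We first bound the oscillation of invariant potentials. We then show, without assuming invariance, that an oscillation bound controls the metric along the flow. Throughout, $\hat g$ is a fixed admissible metric, with functions $\hat R_\ga$.

\subsection{The oscillation estimate}

The first lemma adapts the Alexandrov-Bakelman-Pucci argument of B\l ocki \cite{Blocki} and Sz\'ekelyhidi \cite{Sz}.

\begin{lemma}\label{l:ABP}
Suppose $\gw=\hat\gw+\square u>0$ has $|\Phi|\leq\Lambda$. There is $\delta=\delta(\hat g,\Lambda)>0$ such that the sets $\{u\leq\inf u+1\}$ and $\{u\geq\sup u-1\}$ have $\hat g$-volume at least $\delta$.
\end{lemma}

\begin{proof}
Take a unit ball of split coordinates centred at a minimum point of $u$, in which $2\eps\leq\hat g\leq C$ for uniform constants with $\eps<1$. Let $v=u+\eps|\zeta|^2$. Let $\mathcal P$ be the set of points at which $|Dv|<\eps/2$ and the tangent plane lies below the graph of $v$. Since $v\geq v(0)+\eps$ on the boundary, $Dv(\mathcal P)$ is the whole ball of radius $\eps/2$. Therefore $\int_{\mathcal P}\det D^2v\geq c$.

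On $\mathcal P$ we have $u\leq\inf u+1$ and $D^2v\geq0$. The latter gives $(g_{i\bar j})\geq\eps$ and $(g_{\ga\bar\gb})\leq C$. The bound on $\Phi$ then bounds $\det g_{i\bar j}$, and hence $(g_{i\bar j})$, from above. Also $(u_{\ga\bar\gb})\leq(\hat g_{\ga\bar\gb})$. Thus the nonnegative matrix $D^2v$ has bounded trace on $\mathcal P$, and the volume of $\mathcal P$ is bounded below. For the supremum, replace $u$ by $-u$ and exchange $T_+$ with $T_-$.
\end{proof}

\begin{prop}\label{p:osc}
Suppose $u$ is invariant and $\gw=\hat\gw+\square u>0$ has $|\Phi|\leq\Lambda$. Then $\osc u\leq C(\hat g,\Lambda)$.
\end{prop}

\begin{proof}
Let $x,\hat x:X\to\RR^r$ be the restrictions of $R=\hat R+Zu$ and $\hat R$. These moment maps are proper, and $\hat x_\ga=\max(s_\ga,0)+O(1)$. We first note that the Duistermaat-Heckman measure $x_*(\gw_+^m)$ does not depend on $u$. Indeed, for $\varphi\in C_c^\infty(\RR^r)$ the derivative of $\int_X\varphi(x)\gw_+^m$ along the segment from $\hat\gw$ to $\gw$ is
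\begin{align*}
\int_X\Big(\sum_\ga\del_\ga\varphi(x)\,Z_\ga u+\varphi(x)\,g^{i\bar j}u_{i\bar j}\Big)\gw_+^m,
\end{align*}
which vanishes by integration by parts on the K\"ahler manifold $X$. Consequently
\begin{align}\label{e:DH}
\int_X|x|e^{-a\cdot x}\gw_+^m=\int_X|\hat x|e^{-a\cdot\hat x}\hat\gw_+^m<\infty.
\end{align}
The last integral is finite because $\hat\gw_+^m\leq Ce^{-a\cdot\hat x}\mu$, while by homogeneity the set where $s_\ga\leq v_\ga$ for all $\ga$ has $\mu$-volume $Ce^{a\cdot v}$.

Let $Y=\pi^{-1}(\one)$, a compact complex manifold. The map $(p,s,\vartheta)\mapsto e^{s/2}\vartheta p$ is a finite covering from $Y\times\RR^r\times\TT$ onto the connected set $\pi^{-1}((\CC^*)^r)$. It pulls $\mu$ back to $e^{a\cdot s}d\mu_Y\,ds\,d\vartheta$ for a volume form $\mu_Y$. Write $u(p,s)$ for $u(e^{s/2}p,\one)$, and similarly for $x$. The stabilizer of $Y$ in $\TT$ permutes its components transitively, and $u(\cdot,0)$ is $\hat\gw_+$-plurisubharmonic. After adding a constant to $u$ we therefore have
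\begin{align}\label{e:L1Y}
\int_Y|u(p,0)|\,d\mu_Y\leq C.
\end{align}

Fix $p\in Y$ and set $y=x-s$. By Lemma \ref{l:basic}(2), $\del y_\ga/\del s_\gb=-h_{\ga\gb}$. Hence $-y$ is the gradient of a strictly convex function $G$ of $s$, and $s\mapsto y$ is injective. Moreover $G=\hat G-u$, where
\begin{align*}
|\del_\ga\hat G-\min(s_\ga,0)|\leq C_0
\end{align*}
with $C_0$ depending only on $\hat g$. If $y'$ lies in the cube $\mathcal Q=[C_0+1,C_0+2]^r$, then $\hat G+y'\cdot s\to\infty$ as $|s|\to\infty$. As $u$ is bounded, $G+y'\cdot s$ has a minimum. So the image of $s\mapsto y$ contains $\mathcal Q$, for every $p$ and $u$.

On $X$, equation (\ref{e:Phi}) gives $\gw_+^m\geq c\det(h)\,\mu$. Changing variables from $s$ to $y$ in (\ref{e:DH}), we obtain
\begin{align*}
C\geq\int_Y\int_{\RR^r}|x|e^{-a\cdot y}\det h\,ds\,d\mu_Y\geq c\int_YA(p)\,d\mu_Y,\qquad A(p):=\int_{\mathcal Q}|x|\,dy.
\end{align*}
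For each $p$ choose a point $s_*$ at which $y\in\mathcal Q$ and $|x|\leq A(p)$. Then $|s_*|=|x-y|\leq A(p)+C$, and so $|D_su|=|x-\hat x|\leq2A(p)+C$ at $s_*$. By Lemma \ref{l:basic}(2) the eigenvalues of $D_s^2u$ lie in $[-1,1]$. It follows that
\begin{align*}
|u(p,s)|\leq|u(p,0)|+|s|\big(3A(p)+|s|+C\big).
\end{align*}
With (\ref{e:L1Y}), this bounds $u$ in $L^1(Y\times[-S,S]^r)$ for every $S$.

Applying the diagonal action, $Y\times\RR^r\times\TT\times\GG/\Gamma$ finitely covers an open subset of full measure in $M$. The volume form of $\hat g$ pulls back to a fixed finite measure with smooth density. Taking $S$ large and using Chebyshev's inequality, we find a uniform $C$ such that $\{|u|>C\}$ has volume less than $\delta$. Both sets of Lemma \ref{l:ABP} then meet $\{|u|\leq C\}$, so $\osc u\leq2C+2$.
\end{proof}

\subsection{Evolution equations}

Up to a constant rescaling of time, GKRF in the $I$-fixed gauge is $\del_t\gw=-\rho_I^{1,1}$. In the commuting case it fixes $J$ and reduces to a scalar equation \cite{Ssplit}. By (\ref{e:transgression}), for us this is the parabolic equation
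\begin{align}\label{e:flow}
\gw=\hat\gw+\square u,\qquad\del_tu=\Phi,\qquad u(0)=u_0.
\end{align}
Differentiating in time gives $\heat\Phi=0$, so $\Phi$ is uniformly bounded. We also use the form of the flow given in \cite{STPCF},
\begin{align}\label{e:PCF}
(\del_tg)(\xi,\bar\xi)=-S(\xi,\bar\xi)+|\iota_\xi T|^2,
\end{align}
where $S$ is the trace of the Chern curvature over its form indices. It implies the Schwarz lemma (cf. \cite{SBI})
\begin{align}\label{e:Schwarz}
\heat\log\tr_g\hat g\leq C\tr_g\hat g.
\end{align}

The next lemma combines the Bochner identity for one-forms in \cite[\S6]{AS} with an improved Kato inequality. It can be viewed as a case of the Schwarz lemma for holomorphic Courant algebroids \cite{GJS}; we give a direct proof.

\begin{lemma}\label{l:Bochner}
In a split chart, let $Z=Z^i(z)\del_i$ be holomorphic, and let $P$ be a time-dependent complex function such that $\heat P$ is constant and
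\begin{align}\label{e:hyp}
\N_+P=Z,\qquad P_{\gb\bar\gamma}=-Zg_{\gb\bar\gamma}.
\end{align}
Then both $E=|Z|^2+|\delb_-P|^2$ and $E=|Z|^2+|\del_-P|^2$ satisfy $\heat\log E\leq0$ where $E>0$. The same holds with the roles of $T_+$ and $T_-$ exchanged.
\end{lemma}

\begin{proof}
The flow of metrics is unchanged by conjugating $w$, or by exchanging $z$ and $w$. So it suffices to treat $E=|\xi|^2$, where $\xi=\N P$. For the Chern connection $\N^C$ we have
\begin{align*}
g^{A\bar B}\N^C_{\bar B}P_{A\bar D}=\del_{\bar D}\Delta P+g^{A\bar B}\,\overline{T_{DB}^{F}}\,P_{A\bar F}.
\end{align*}
Therefore
\begin{align*}
\Delta E=|\N^C_{\bar D}P_{\bar B}|^2+|P_{A\bar D}|^2+2\re\langle\delb\Delta P,\delb P\rangle+2\re\langle P_{A\bar D},\xi^BT_{BA\bar D}\rangle+S(\xi,\bar\xi).
\end{align*}
By (\ref{e:PCF}), $\del_tE=2\re\langle\delb\del_tP,\delb P\rangle+S(\xi,\bar\xi)-|\iota_\xi T|^2$. Subtracting and comparing with (\ref{e:Bismut}) yields
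\begin{align*}
\heat E=-|\N^C_{\bar D}P_{\bar B}|^2-|P_{A\bar D}+\xi^BT_{BA\bar D}|^2=-|\N^I\xi|^2,
\end{align*}
where the last norm includes derivatives of both types.

We claim that $\N^I_{\bar j}\xi=0$ and $\N^I_\gb\xi=0$. The first identity follows from (\ref{e:Bismut}) and $P_{\bar j}=Z^ig_{i\bar j}$. For the second, $T$ vanishes on pairs of vectors in $T_-$, so
\begin{align*}
g(\N^I_\gb\xi,\del_{\bar j})=P_{\gb\bar j}-Z^i\del_\gb g_{i\bar j}=0,\qquad g(\N^I_\gb\xi,\del_{\bar\gamma})=P_{\gb\bar\gamma}+Zg_{\gb\bar\gamma}=0.
\end{align*}
Thus for each $A$ at most one term of $\del_AE=\langle\N^I_A\xi,\xi\rangle+\langle\xi,\N^I_{\bar A}\xi\rangle$ is nonzero. Hence $|\N E|^2\leq E|\N^I\xi|^2$, and the lemma follows.
\end{proof}

For each $\ga$ we define complex functions on $U$, whose differentials descend to $M$, by
\begin{align*}
P=\hat R+Zu,\qquad Q=\hat R-Wu.
\end{align*}

\begin{lemma}\label{l:moment}
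Along (\ref{e:flow}) one has $\heat P=\heat Q=-a$. The function $P$ satisfies (\ref{e:hyp}), and $Q$ satisfies the exchanged conditions $\N_-Q=W$, $Q_{i\bar j}=-Wg_{i\bar j}$. Moreover
\begin{align}\label{e:momentbound}
|Z|+|W|+|d_-P|+|d_+Q|\leq C,
\end{align}
where the norms are those of $g_t$ and $C$ depends only on the initial data.
\end{lemma}

\begin{proof}
The first and second order conditions follow from $\N\hat R=Z+W$ and Lemma \ref{l:basic}(3), both applied to $\hat g$. They give
\begin{align*}
\Delta P=g^{i\bar j}\del_i(Z^kg_{k\bar j})-Z\ell_-=a+Z\Phi=a+\del_tP.
\end{align*}
Similarly $\Delta Q=a-W\Phi=a+\del_tQ$. Lemma \ref{l:Bochner} and the maximum principle on $M$ now give (\ref{e:momentbound}).
\end{proof}

\subsection{Uniform parabolicity}

\begin{prop}\label{p:metric}
Let $u$ solve (\ref{e:flow}) on an interval on which $\osc u\leq A$. There is $C=C(\hat g,u_0,A)$ such that
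\begin{align*}
C^{-1}\hat g\leq g\leq C\hat g,\qquad|d_+d_-u|_{\hat g}\leq C.
\end{align*}
\end{prop}

\begin{proof}
\emph{Step 1: the lower bound on $T_-$.} Restrict $u$ to a complex orbit of $Z$, parametrized by $\CC$. Its oscillation is at most $A$, and $Z\bar Zu=|Z|^2_g-|Z|^2_{\hat g}$ is bounded by (\ref{e:momentbound}). The interior gradient estimate for the Laplacian on $\CC$ gives $|P-\hat R|=|Zu|\leq C$. For a fixed $\ga$, consider the smooth functions on $M$
\begin{align*}
F=|w|^2e^{-a\re P},\qquad G=|\N\bar w|^2e^{-a\re P}.
\end{align*}
Then $0\leq F\leq C$. Applying Lemma \ref{l:Bochner} to the function $\bar w$ and the zero vector field gives $\heat\log G\leq a^2$. Where $w\neq0$ we have $F=e^{-a(\re P-\tau)}$ and $a^2F|\N\tau|^2=G$. So (\ref{e:momentbound}) gives
\begin{align*}
\heat F=a^2F\big(1-|\N(\re P-\tau)|^2\big)\leq a^2F\big(1-|\N_-\re P-\N\tau|^2\big)\leq C-\tfrac12G.
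\end{align*}
By continuity the resulting inequality holds on all of $M$. Thus $\heat(\log G+F)\leq C-\frac12G$, and $G\leq C$ by the maximum principle. Summing over $\ga$ and using Lemma \ref{l:basic}(1), we conclude $g^{\ga\bar\gb}\hat g_{\ga\bar\gb}\leq C$.

\emph{Step 2: the lower bound on $T_+$.} Let $\til u$ be $u$ minus its $\hat g$-average. Both $\til u$ and $\del_t\til u$ are bounded, and
\begin{align*}
\Delta u=m-g^{i\bar j}\hat g_{i\bar j}+g^{\ga\bar\gb}\hat g_{\ga\bar\gb}-r.
\end{align*}
By Step 1, $\heat\til u\geq\tr_g\hat g-C$. With (\ref{e:Schwarz}) we get $\heat(\log\tr_g\hat g-B\til u)\leq C-\tr_g\hat g$ for a large constant $B$. Hence $g\geq C^{-1}\hat g$.

\emph{Step 3: the upper bounds.} We claim that for each $\ga$,
\begin{align}\label{e:claim}
|W|^2+|d_+(Q-s)|^2\leq Ce^{a(\tau-s)}\qquad\text{on }\{s\geq\tau\}.
\end{align}
This region is compact in $M$, and $ds$ is smooth on it. As $s$ is pluriharmonic and independent of $w$, Lemma \ref{l:Bochner} applies to $Q-s$. Let $E$ be either $|W|^2+|\delb_+(Q-s)|^2$ or $|W|^2+|\del_+(Q-s)|^2$. By Lemma \ref{l:basic}(4), $Q-s$ is constant on $\{w=0\}$. Hence $E=O(e^{a(\tau-s)})$ on each compact time interval. For $\eps>0$ the function
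\begin{align*}
\log E+(a-\eps)(s-\tau)-\eps t
\end{align*}
is therefore a strict subsolution of the heat equation where it is finite, and tends to $-\infty$ along $\{w=0\}$. At $t=0$ it is bounded above independently of $\eps$. The same holds on the boundary $\{s=\tau\}$ for all times, by (\ref{e:momentbound}) and Step 2. The maximum principle gives (\ref{e:claim}) on letting $\eps\to0$.

Using (\ref{e:claim}) on $\{s\geq\tau\}$ and (\ref{e:momentbound}) on $\{s\leq\tau\}$, we find $|W_\ga|_g\leq C|W_\ga|_{\hat g}$ for all $\ga$. By Lemma \ref{l:basic}(1), $g\leq C\hat g$ on $T_-$. The bound on $\Phi$ then bounds $\gw_+^m/\hat\gw_+^m$, and Step 2 gives $g\leq C\hat g$ on $T_+$. Finally $Wu=\hat R-Q$, so the same two estimates show $|d_+(W_\ga u)|_{\hat g}\leq C|W_\ga|_{\hat g}$. This bounds the mixed derivatives.
\end{proof}

\subsection{Convergence}

We use the Evans-Krylov estimate of Streets and Warren \cite{SW} (see also \cite[Theorem 1.7]{SBI}). Suppose a smooth function $K$ solves
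\begin{align*}
\del_tK=\log\det K_{i\bar j}-\log\det(-K_{\ga\bar\gb})
\end{align*}
on a parabolic cylinder. If its complex Hessian is bounded, and $(K_{i\bar j})$ and $(-K_{\ga\bar\gb})$ are bounded below by a positive constant, then these matrices satisfy an interior H\"older estimate depending only on those bounds.

\begin{proof}[Proof of Theorem \ref{t:flow}]
Suppose first that $\osc u$ is bounded on the maximal existence interval. By Proposition \ref{p:metric} the estimate just quoted applies to $\hat K+u$, where $\hat K$ is a local potential of $\hat g$. The first derivatives of $\hat K+u$ solve the heat equation, so Schauder theory bounds all derivatives of $\til u$ uniformly in time. Thus the solution is global. The Harnack inequality for the uniformly parabolic equation $\heat\Phi=0$ shows that $\osc\Phi$, and with it $\del_t\til u$, decays exponentially. By interpolation $\til u$ converges exponentially in $C^\infty$. The limit metric has constant Ricci potential, and is unique in its class by Proposition \ref{p:unique}.

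It remains to bound $\osc u$. The solution $u'$ with zero initial value stays invariant, so Proposition \ref{p:osc} applies to it. Hence $u'$ is global, with bounded oscillation. For any other solution $u$, the comparison principle gives $|u-u'|\leq\sup|u_0|$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CY}]
Start the flow at the metric of Proposition \ref{p:background}. The limit potential is invariant, so the limit metric is admissible and restricts to the class $\kappa$. Uniqueness is Proposition \ref{p:unique}.
\end{proof}

\section{Classification}\label{s:class}

In this section we prove Theorem \ref{t:class}, whose hypotheses are assumed throughout. We recover first the function $w$, then the manifold $X$, and finally the action and the map $\pi$.

We use the following result of \cite{GJS,ABLS}, summarized for GK structures in \cite{Br}. On a compact GKBHE manifold with $H\neq0$ there is a function $f$ such that
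\begin{align}\label{e:soliton}
\Rc+\operatorname{Hess}f=\tfrac14H^2,\qquad H^2(e,e)=|\iota_eH|^2,
\end{align}
and the one-forms $\theta_I-df$ and $\theta_J-df$ are nonzero and parallel for $\N^I$ and $\N^J$ respectively. By (\ref{e:soliton}) and compactness, every Killing field preserving $H$ preserves $f$.

The Levi-Civita connection is the mean of $\N^I$ and $\N^J$. So a real vector field $e$ is parallel for both exactly when it is Levi-Civita parallel and $\iota_eH=0$. In that case $e$ preserves $I$ and $J$. Furthermore $Ie$ and $Je$ are Killing fields, each being parallel for a metric connection with skew torsion.

\subsection{The canonical vector fields}

Let $\til M$ be the universal cover, and $m=n-1$ the rank of $T_+$.

\begin{lemma}\label{l:canonical}
There exist a constant $a>0$, a real function $R$ and a holomorphic function $w$ on $\til M$, and a closed holomorphic section $\Theta$ of $\det T_+^*$, with the following properties.
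\begin{enumerate}
\item The field $V=\N R$ has unit length and descends to $M$. Its components $Z\in T_+$ and $W\in T_-$ are commuting holomorphic fields, and $\re V$, $\im Z$, $\im W$ are Killing. The last two preserve $R$.
\item With $\varphi=f-aR$, one has $\gw_-=e^\varphi\ii dw\wedge d\bar w$ and $\gw_+^m=e^\varphi(\ii)^{m^2}\Theta\wedge\bar\Theta$.
\item $Ww=aw$ and $\mathcal L_Z\Theta=a\Theta$.
\item Both $Z$ and $W$ have zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta_I=\theta_J=\theta$, the form $\theta-df$ is parallel for both Bismut connections. Write it as $-a\,dR$, with $a>0$ and $|\N R|=1$. The field $e=\grad R$ preserves $I$ and $J$, so in split coordinates $Z$ depends holomorphically on the $T_+$ variables alone, and $W$ on the $T_-$ variable alone. The Killing fields $Ie$ and $Je$ are orthogonal to $e$, and span the same space as $\im Z$ and $\im W$. This proves (1).

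By (\ref{e:Lee}) and $\theta=d\varphi$, the function $\ell_\pm-\varphi$ depends only on the $T_\pm$ variables. The equation $\square(\ell_+-\ell_-)=0$ says that both functions are pluriharmonic. So $e^{-\varphi}\gw_-$ and $e^{-\varphi}\gw_+^m$ are locally the squared moduli of closed holomorphic forms, unique up to constant phases. These extend over $\til M$, giving (2). Applying $\mathcal L_V$ to (2) and using $V\varphi=-a$ gives $d(Ww)=a\,dw$ and $\mathcal L_Z\Theta=a\Theta$. Adding a constant to $w$ gives (3).

Since $|W|^2=a^2|w|^2e^{f-aR}$, the function $x=R-a^{-1}\log|w|^2$ descends to $M\setminus\{W=0\}$, and tends to $+\infty$ at the zeros of $W$. At a minimum of $x$ we have $Z=\N_+x=0$. In coordinates adapted to $\Theta$ and $w$,
\begin{align*}
\Delta x=\Delta R=2a+Z\ell_++W\ell_-=2a+V\varphi=a>0.
\end{align*}
So $x$ has no maximum, and $W$ must have a zero.
\end{proof}

\begin{lemma}\label{l:flat}
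As a GK manifold, $\til M=\CC^j\times(\RR\times N)$, where $\CC^j$ is flat with $I=J$, the manifold $N$ is compact, and $R$ is a linear function on the factor $\RR$.
\end{lemma}

\begin{proof}
By (\ref{e:soliton}) the Bakry-\'Emery tensor is nonnegative. The splitting theorem (see \cite{WW}) gives an isometry $\til M=\RR^l\times N$, with $N$ compact and simply connected and $f$ constant along $\RR^l$. The parallel vector fields are the translations of $\RR^l$, and by (\ref{e:soliton}) each satisfies $\iota_eH=0$.

Such a field $e$ preserves $I$, $J$ and $\grad R$, so it commutes with $W=aw\del_w$. Its component in $T_-$ is therefore $e_-=2\re(cW)$ for a constant $c$. The field $Ie-Je=2Ie_-$ is Killing, and linearizing at a zero of $W$ shows that $c$ is real. Thus $e-c\grad R$ belongs to the space $\mathcal E$ of parallel fields tangent to $T_+$. For $e\in\mathcal E$, the field $Ie=Je$ is parallel for both Bismut connections, so it lies in $\mathcal E$. Also the constant $g(e,\grad R)$ vanishes, as one sees at a zero of $Z$. Hence $\RR^l$ is the orthogonal sum of the complex vector space $\mathcal E$ and $\RR\grad R$, and the lemma follows.
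\end{proof}

Replacing $M$ by the quotient $S^1\times N$ of the second factor, we assume from now on that $j=0$. Then $R$ is proper on $\til M$.

\subsection{The fibration}

Set $X=w^{-1}(1)$ and $D=w^{-1}(0)$. The K\"ahler manifold $X$ carries the complete vector field $Z$, and $x=R|_X$ is a moment map for $\im Z$. It is proper and bounded below.

\begin{lemma}\label{l:structure}
The manifold $X$ is connected and simply connected. There is a connected open set $X^\circ\subset X$, with compact complement, such that
\begin{align*}
\til M=(X\times\CC^*)\cup(X^\circ\times\CC)
\end{align*}
compatibly with $T_\pm$. The function $s=R(\cdot,0)$ is proper and pluriharmonic on $X^\circ$, with $Zs=1$. The function $e^s$ extends by zero to a continuous proper function on $X$. For large $c$, the set $X^\circ$ is diffeomorphic to $x^{-1}(c)\times\RR$.
\end{lemma}

\begin{proof}
At time $2\pi/a$ the flow of the Killing field $\ii(W-\bar W)$ fixes the points of $D$ to first order, so it is the identity. Thus $W/a$ generates a $\CC^*$-action for which $w$ has weight one, and $\til M\setminus D=X\times\CC^*$. In particular $X$ is connected. The meridians of $D$ are circle orbits, so $\pi_1(X)=\pi_1(\til M)$ is trivial.

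In split coordinates near $D$ we have $W=aw\del_w$. So the leaf of $T_-$ through a point of $D$ is mapped isomorphically to $\CC$ by $w$, and meets $X$ once. This identifies $D$ with an open set $X^\circ\subset X$, and gives the decomposition of $\til M$. The neighbourhood $X^\circ\times\CC$ of $D$ is invariant under the flow of $\grad R$. As $N$ is compact, it contains $\{|w|^2e^{-aR}<\eps\}$ for some $\eps>0$. Hence $X^\circ$ contains $\{x\geq c\}$ for large $c$.

The function $s$ is proper because $R$ is. On $D$ we have $W=0$, so $Zs=VR=1$ and $s_{i\bar j}=-Wg_{i\bar j}=0$, as in Lemma \ref{l:basic}. Since $WR\geq0$ we have $s\leq x$. Together with properness this shows that $s\to-\infty$ at the boundary of $X^\circ$. So $e^s$ extends continuously and $s$ is plurisubharmonic on $X$. The closed set $X\setminus X^\circ$ is thus pluripolar, and $X^\circ$ is connected.

The flow of $\re Z$ preserves $X^\circ$, has no fixed point there, and increases $x$. Every point of $X^\circ$ with $s\leq c'$ flows forward to the compact set $\{s=c'\}$, so $e^s$ is proper. Along each orbit in $X^\circ$ we have $x\geq s\to\infty$ forwards, while backwards the orbit must leave $\{x\geq c\}$. Hence it crosses $x^{-1}(c)$ exactly once.
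\end{proof}

\begin{lemma}\label{l:circle}
The flow of $\im Z$ on $X$ is periodic.
\end{lemma}

\begin{proof}
The flow has a fixed point, so its closure in the isometry group of $X$ is a compact torus. This torus acts holomorphically and preserves $s$ and $\mu=(\ii)^{m^2}\Theta\wedge\bar\Theta$. For $\xi$ in its Lie algebra, the holomorphic functions $\xi^{1,0}s$ and $\operatorname{div}_\Theta\xi^{1,0}$ have zero real part, so they are constant. Hence $(I\xi)s$ and $\operatorname{div}_\mu I\xi$ are constant.

If the torus had dimension at least two, we could choose $\xi\neq0$ with $(I\xi)s=0$. The flow of $I\xi$ would preserve the compact set $\{0\leq s\leq1\}$, forcing $\operatorname{div}_\mu I\xi=0$. As $X$ is simply connected, $I\xi=\grad\phi$ for some function $\phi$. Then $|I\xi|^2=\operatorname{div}_\mu(\phi\,I\xi)$ has integral zero over $\{0\leq s\leq1\}$, a contradiction.
\end{proof}

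\begin{proof}[Proof of Theorem \ref{t:class}]
Multiplying $g$ by a constant rescales the unit field $V$. By Lemma \ref{l:circle} we may therefore assume that $Z$ generates an effective $\CC^*$-action. Then $a$ is an integer, being the weight of $\Theta$.

Let $\Sigma=x^{-1}(c)$ with $c$ large. By Kirwan's surjectivity theorem \cite{Kirwan}, the restriction $H^1_{S^1}(X;\RR)\to H^1_{S^1}(\Sigma;\RR)$ is onto. (It applies to the noncompact $X$ because $(x-c)^2$ is a proper Morse-Bott function with compact critical set.) The first group vanishes since $X$ is simply connected. The Gysin sequence then gives $b_1(X^\circ)=b_1(\Sigma)\leq1$.

The closed holomorphic form $\del s$ has imaginary periods, and its period on a circle orbit is $2\pi\ii$. So its group of periods is $2\pi\ii k^{-1}\ZZ$ for a positive integer $k$. Integrating $k\,\del s$ and exponentiating, we obtain a holomorphic function $\pi$ on $X^\circ$, of weight $k$, with $|\pi|^2=e^{ks}$. Its fibres are connected, because it induces a surjection onto the fundamental group of $\CC^*$. By Lemma \ref{l:structure} it extends by zero to a continuous proper function on $X$, which is holomorphic by Rad\'o's theorem. It vanishes at the zeros of $Z$, so it is onto $\CC$.

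Thus $X$ is an equivariant Calabi-Yau fibration with $X^\circ=\{\pi\neq0\}$, and $\til M=U$. By Lemma \ref{l:canonical} the metric is admissible with $\Phi=0$.
\end{proof}

\section{Examples}\label{s:examples}

We now apply the existence theorem to specific fibrations. By Lemma \ref{l:basic}(5), an admissible metric splits isometrically as $U=\RR^r\times N$, where $N=\{R_1=\dots=R_r=0\}$ is compact, and $M_X=(S^1)^r\times N$. Since $U$ is the complement of an analytic set of codimension two in $X\times\CC^r$,
\begin{align}\label{e:topology}
\pi_1(N)\cong\pi_1(X),\qquad H_2(N;\ZZ)\cong H_2(X;\ZZ).
\end{align}
If $X$ is simply connected and K\"ahler, then averaging over $\TT$ produces a K\"ahler class in the sense of Definition \ref{d:fibration}.

\subsection{Threefolds}

\begin{proof}[Proof of Corollary \ref{c:threefolds}]
Since $H\neq0$ both $T_\pm$ are nonzero, so Theorem \ref{t:class} applies to $J$ or to $-J$. If $j=1$ then $X=\CC$, and by uniqueness $U$ carries the Hopf metric.

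Suppose $j=0$. Then $X$ is a simply connected surface with trivial canonical bundle, so $\pi$ is a relatively minimal genus one fibration. Its fibres over $\CC^*$ are all isomorphic, and $X$ is homotopy equivalent to the central fibre. In Kodaira's list \cite{Kodaira}, simple connectivity excludes the fibres $I_l$, $l\geq0$, and their multiples. Constancy of the $j$-invariant excludes $I_l^*$ for $l\geq1$. This leaves the seven stated types.

Each of these has a reduced component whose intersection with the smooth locus of $\pi$ is a copy of $\CC$. This copy contains a fixed point, and linearizing the action there gives an invariant section. The coefficients of the minimal Weierstrass equation are then homogeneous in the coordinate $t=\pi$. Hence $X$ is the minimal resolution of the family of projective cubics $y^2=x^3+q$, with $q$ as follows, where $4A^3+27B^2\neq0$.
\begin{center}
\begin{tabular}{c|ccccccc}
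fibre & $II$ & $III$ & $IV$ & $I_0^*$ & $IV^*$ & $III^*$ & $II^*$\\ \hline
$q$ & $t$ & $tx$ & $t^2$ & $At^2x+Bt^3$ & $t^4$ & $t^3x$ & $t^5$\\
$b$ & $1$ & $2$ & $3$ & $5$ & $7$ & $8$ & $9$
\end{tabular}
\end{center}
Conversely, each of these surfaces is an equivariant Calabi-Yau fibration. One gives $x,y$ weights $2c,3c$ with $c>0$, gives $t$ the positive weight which makes the equation homogeneous, and takes $\Theta=dx\wedge dt/y$. By (\ref{e:topology}), $N$ is simply connected with $H_2(N;\ZZ)=\ZZ^b$. It is spin because $U$ has trivial canonical bundle. Smale's classification \cite{Smale} gives $N\cong\#_b(S^2\times S^3)$.

It remains to identify the K\"ahler classes. The space $H^1(X,\mathcal O)=H^0(\CC,R^1\pi_*\mathcal O)$ is generated over $\mathcal O(\CC)$ by the class dual to $dx/y$, which has weight $c>0$. So it has no nonzero circle-invariant element, and every invariant exact real $(1,1)$-form is $\ii\del\delb$ of an invariant function. A K\"ahler class is therefore determined by the $b$ areas. Since $H^2(X,\mathcal O)=0$, any positive integers are the degrees of a line bundle on the $b$ components. This bundle is relatively ample over the Stein base $\CC$, so it has a positively curved metric. Positive linear combinations give all positive areas.
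\end{proof}

\subsection{Maximal holonomy}

\begin{proof}[Proof of Theorem \ref{t:holonomy}]
Let $d=n-2\geq1$. Let $Y$ be the double cover of $\mathbb P^d$ branched along a smooth hypersurface of degree $2d+2$. It has a holomorphic volume form, on which the covering involution $\iota$ acts by $-1$. Let $X$ be the quotient by $(\iota,-1)$ of the blow-up of $Y\times\CC$ along $Y^\iota\times\{0\}$. This is a quasi-projective crepant resolution of $(Y\times\CC)/\ZZ_2$. With the action scaling the coordinate $z$ of $\CC$, and with $\pi=z^2$, it is an equivariant Calabi-Yau fibration of rank one.

The central fibre is the union of $B=Y/\iota=\mathbb P^d$ and a $\mathbb P^1$-bundle $F$ over $Y^\iota$, which meets $B$ along a section. So $X$ and $U$ are simply connected. The fixed set of the action consists of $B$ and a second section of $F$, disjoint from $B$. Let $g$ be a metric from Theorem \ref{t:CY}. By Lemma \ref{l:basic}(2), conjugation of $w$ is an isometry exchanging $I$ and $J$. It thus suffices to determine the holonomy group $\mathcal H$ of $\N^I$ on $U$. This group is connected, and lies in $SU(d+1)$ because $\rho_I=0$ and $\N^IV=0$.

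The submanifold $B\subset X$ is totally geodesic. On vectors tangent to $B$ we have $Wg_{i\bar j}=-(\mathcal L_Zg)_{i\bar j}=0$. The formulas preceding (\ref{e:Bismut}) then show that along $B$ the connection $\N^I$ preserves $TB$ and induces its Levi-Civita connection. Along $B$ it also preserves $V=W$, and hence the normal line of $B$ in $X$. Any K\"ahler metric on $\mathbb P^d$ has holonomy $U(d)$, by Berger's theorem. So $\mathcal H$ contains $S(U(d)\times U(1))$, which is a maximal connected subgroup of $SU(d+1)$. Suppose the two are equal. Then the normal line of $B$ extends to a parallel line subbundle $L\subset T^{1,0}U$. We derive a contradiction.

Let $E=T^{1,0}U|_X$. By (\ref{e:Bismut}), $\N^I_{\bar j}\N P=0$ whenever $\N_+P$ is holomorphic. If $K$ is a local potential, the fields $\N K_i$ and $\N\bar w$ therefore form a frame annihilated by all $\N^I_{\bar j}$. So $\N^I$ makes $E$ a holomorphic bundle, fitting into an exact sequence
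\begin{align*}
0\to\mathcal O\to E\to TX\to0.
\end{align*}
On a smooth fibre $Y_c=\pi^{-1}(c)\cong Y$, the bundle $E$ thus has a filtration with quotients $\mathcal O$, $TY$, $\mathcal O$. Holomorphic vector fields on $Y$ are parallel for a Ricci-flat metric. Hence a holomorphic section of $E|_{Y_c}$ which has a zero vanishes identically.

Consider the holomorphic section $\xi=\N(R-\tau)$ of $E$, and its orthogonal projection $\xi_L$ to $L$, which is again holomorphic. Since $T_-$ has rank one,
\begin{align*}
|\xi|^2=|\N\tau|^2-1=\frac{|Z|^2}{1-|Z|^2}.
\end{align*}
So $\xi$ vanishes at every fixed point. The image of $\xi$ in $TX$ is $Z$, whose derivative along $B$ is a nonzero multiple of the projection to the normal line. Hence $\xi_L$ vanishes transversally along $B$, and its zero divisor coincides with $B$ near $B$. In particular this divisor contains no component of $F$, and no fibre $Y_c$ with $c\neq0$ small. But it passes through the fixed points in $F\setminus B$. It therefore has a component through the central fibre on which $\pi$ is nonconstant, and this component meets $Y_c$ for all small $c$. This contradicts the previous paragraph, so $\mathcal H=SU(n-1)$.
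\end{proof}

\subsection{Simply connected examples}

In rank two the flat factor can be removed, just as one passes from a product of two Hopf surfaces to the Calabi-Eckmann threefold.

\begin{prop}\label{p:simplyconnected}
If $r=2$ and $g$ is a metric from Theorem \ref{t:CY}, then $(N,g)$ carries a GKBHE structure with $H\neq0$. It is simply connected whenever $X$ is.
\end{prop}

\begin{proof}
Let $e_\ga=\grad R_\ga$. By Lemma \ref{l:basic}(5) we have $\iota_{e_\ga}H=0$, so $H$ and both Bismut connections are pulled back from $N$. The $\N^I$-parallel fields $Ie_1,Ie_2$ are tangent to $N$, orthogonal and of equal length. Define $I'$ on $N$ by $I'(Ie_1)=Ie_2$, and by $I'=I$ on their orthogonal complement $\mathcal D$. It is orthogonal and $\N^I$-parallel, so it is integrable provided $H$ has no $(3,0)$-part with respect to $I'$.

The form $H$ vanishes on three vectors in $\mathcal D^{1,0}$. Also $\iota_{Ie_\ga}H=\pm dd^c_IR_\ga$ has type $(1,1)$, so it vanishes on two such vectors. Thus $I'$ is integrable, with Bismut connection $\N^I$. The curvature annihilates the parallel fields, so $\rho_{I'}=\rho_I|_N=0$. The same construction applied to $J$ gives $J'$, with the opposite torsion. The last claim is (\ref{e:topology}).
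\end{proof}

For example, the minimal resolution of $\CC^2/\ZZ_k$, with $\pi=(z_1^k,z_2^k)$, gives a simply connected GKBHE threefold with second Betti number $k-1$.

\end{document}
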